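\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qlo}{q^{\min}}
\newcommand{\qhi}{q^{\max}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Cost-Blind Price Regulation for Networked Energy Sharing: Exact Optimality and the Limits of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prosumers who share energy over a congested network can manipulate nodal prices. Chen, Zhao, Low, and Wierman proposed a price regulation under which such a market has a unique, nearly optimal equilibrium. Their regulator must know marginal costs, the costs are quadratic, and uniqueness depends on a tie-breaking convention. We give a regulation that uses no cost information and makes every equilibrium exactly optimal, for convex costs with capacity limits and for convex network constraints. It is individually rational, needs no subsidy, and adds just one number to the bids of the whole market. For smooth costs its equilibrium is unique if an arbitrarily small constraint violation is tolerated away from equilibrium. With no tolerance, we characterize the networks on which any cost-blind mechanism can be both exact and unique. Our policy succeeds on all of them, and no radial network is among them. Under regularity conditions the extra number is necessary. With scalar bids alone, we obtain a unique equilibrium that is exactly optimal if the regulator knows marginal costs, and arbitrarily close to optimal if it does not.
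\end{abstract}

\begin{IEEEkeywords}
energy sharing, generalized Nash equilibrium, price regulation, market power, Nash implementation
\end{IEEEkeywords}

\section*{Nomenclature}
\begin{IEEEdescription}[\IEEEusemathlabelsep\IEEEsetlabelwidth{$\qlo_i,\qhi_i$}]
\item[$\cI,I$] Set and number of prosumers.
\item[$J_i,v_i$] Disutility and gain from trade of prosumer $i$.
\item[$\cQ$] Set of feasible sharing vectors.
\item[$N(q)$] Normal cone of $\cQ$ at $q$.
\item[$\qlo_i,\qhi_i$] Least and greatest value of $q_i$ on $\cQ$.
\item[$a$] Market sensitivity.
\item[$b_i,q_i,\lambda_i$] Bid, cleared quantity, and clearing price.
\item[$x_i,u_i$] Delivered quantity and payment.
\item[$e_i,\one$] Unit vector and all-ones vector in $\R^I$.
\end{IEEEdescription}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{H}{ouseholds} and firms that own generation or flexible load can lower their costs by trading with one another. An energy sharing market lets each of these prosumers buy or sell through a single bid. The network makes such a market hard to design, because a congested line can shield a prosumer from its competitors. Even the standard locational marginal price (LMP) rule may have no equilibrium, or equilibria with unbounded efficiency loss \cite{tang}.

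For a single node, equilibria of sharing markets were studied in \cite{chen20,chen21}, in the latter with convex costs and capacity limits. Chen, Zhao, Low, and Wierman \cite{source} added line limits and a price regulation policy. Their main result \cite[Theorem~1]{source} is that the regulated market has a unique generalized Nash equilibrium (GNE), whose dispatch minimizes the total cost plus $\sum_i q_i^2/(2a(I-1))$. It has four restrictions. First, the regulated price is computed from true marginal costs, which are private. Second, the dispatch is only approximately optimal. Third, the costs are quadratic and the network follows the direct current (DC) model; more general costs and networks are left as future work. Fourth, uniqueness holds under a tie-breaking convention made in \cite[Appendix~D]{source}, which Example~1 below shows to be essential. Later work has addressed scale and voltage limits through two-layer markets \cite{su,liu} or prices posted by the operator \cite{alahmed}.

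Exact optimality without cost information is the subject of mechanism design. Payments of Vickrey--Clarke--Groves type yield an optimal equilibrium with low-dimensional bids \cite{jt,tang}, but on a power network they can also have inefficient equilibria and run a deficit \cite{tang}. A single-node correction with scalar bids appears in \cite{lin}, where balancing the budget requires a constant that depends on the unknown optimum. The mechanism of \cite{wei} makes every equilibrium optimal under linear constraints. It asks each user for a price on every constraint and does not keep the allocation feasible away from equilibrium. The related mechanism of \cite{heyd} has many equilibria.

We borrow several ideas from this literature. Letting the other agents set each agent's price goes back to Hurwicz \cite{hurwicz-a} and Walker \cite{walker}. Reichelstein and Reiter \cite{rr} showed that implementing Walrasian allocations requires extra message dimensions and found the minimal number for smooth mechanisms. Their work is the closest precedent for our extra number and its lower bound. Penalized predictions of other agents' bids are used in \cite{wei}. Our impossibility proofs use Maskin's monotonicity argument \cite{maskin}, and the role of boundary allocations in feasible implementation is known from \cite{pw}.

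Ideally a market would be cost-blind, feasible at all bids, and have a unique and optimal equilibrium. We determine on which networks this is possible, and show that any three of these four properties can be had on every network (Table~\ref{tab:summary}).

1) \textbf{Exact Optimality with the Same Information.} Theorem~\ref{thm:cost} extends \cite[Theorem~1]{source} to convex costs and networks. With the same bids and the same cost information, it removes both the tie-breaking convention and the welfare loss.

2) \textbf{Exact Optimality without Cost Information.} Our main result, Theorem~\ref{thm:main}, gives a cost-blind policy under which equilibria exist and all of them are optimal. It uses $I+1$ numbers, however many lines there are. Theorem~\ref{thm:scalar} gives a cost-blind policy with $I$ numbers, a unique equilibrium, and arbitrarily small loss.

3) \textbf{Matching Limits.} Theorem~\ref{thm:char} characterizes the networks on which all four properties can hold, and shows that our policy attains them whenever any mechanism does. Theorem~\ref{thm:dim} shows that $I+1$ numbers are necessary for exact optimality, under stated regularity conditions.

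Section~\ref{sec:model} sets up the model. Sections~\ref{sec:cost} and~\ref{sec:blind} treat regulation with and without cost information, Section~\ref{sec:limits} gives the limits, and Section~\ref{sec:scalar} returns to scalar bids. Extensions, a worked case, and conclusions follow. The proofs are in the appendices.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.25}
\centering
\caption{Properties of the policies. The uniqueness column refers to smooth costs.}
\label{tab:summary}
\begin{tabular}{lccccc}
\hline
Policy & Numbers bid & Cost-blind & Feasible at all bids & Unique equilibrium & Socially optimal\\
\hline
\cite[Theorem 1]{source} (quadratic, DC) & $I$ & no & yes & with tie-breaking & approximately\\
Theorem~\ref{thm:cost}, $\theta=0$ & $I$ & no & yes & yes & yes\\
Theorem~\ref{thm:main}, $\delta=0$ & $I+1$ & yes & yes & dispatch always; bids under A3 & yes\\
Theorem~\ref{thm:main}, $\delta>0$ & $I+1$ & yes & within $\delta$ & yes & yes\\
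Theorem~\ref{thm:scalar}, $\eta>0$ & $I$ & yes & yes & yes & within $O(\epsilon)$\\
\hline
\end{tabular}
\end{table*}

\section{Networked Energy Sharing Mechanism}
\label{sec:model}

\subsection{Problem description}

There are $I\ge2$ prosumers, indexed by $\cI=\{1,\dots,I\}$. Prosumer $i$ must cut its grid purchase by $D_i$. It raises its net production by $p_i$, at disutility $J_i(p_i)$, and buys $q_i=D_i-p_i$ in the sharing market. Before payments, its gain from buying an amount $y$ is
\begin{equation*}
v_i(y):=J_i(D_i)-J_i(D_i-y).
\end{equation*}
Let $V(q):=\sum_i v_i(q_i)$ and $\cH:=\{q\in\R^I:\sum_iq_i=0\}$. The network admits the sharing vectors in a set $\cQ$. A vector is \emph{socially optimal} if it maximizes $V$ over $\cQ$, that is, if it minimizes the total disutility.

\textbf{A1}: $\cQ$ is a compact convex subset of $\cH$, and $0$ lies in its interior relative to $\cH$.

\textbf{A2}: Each $J_i:\R\to\R\cup\{+\infty\}$ is convex, lower semicontinuous, and finite at $D_i$. Some $v_i$ is finite at a positive point, and some $v_j$ is finite at a negative point.

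The DC model of \cite{source} has one prosumer at each bus of a connected network, and
\begin{equation}\label{eq:dc}
\cQ=\Big\{q\in\cH:\ -\tilde F_l\le\sum\nolimits_i\pi_{il}q_i\le F_l\ \text{for all lines } l\Big\},
\end{equation}
where $\pi_{il}$ are the line flow distribution factors. It satisfies A1 when all $F_l,\tilde F_l>0$. A1 also allows convex voltage constraints. In A2, capacity limits are expressed by setting $J_i=+\infty$ outside an interval, and the last condition says that someone can buy and someone can sell.

We call the costs \emph{smooth} if every $J_i$ is finite, differentiable, and strictly convex. This includes the costs $c_ip_i^2+d_ip_i$, $c_i>0$, of \cite{source}. For a concave function, $\partial$ denotes the superdifferential, so that $\partial v_i(q_i)=\partial J_i(p_i)$.

Let $[\qlo_i,\qhi_i]$ be the range of $q_i$ on $\cQ$. Under A1, $\qlo_i<0<\qhi_i$.

\begin{definition}(Pinned Prosumer)
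For $q\in\cQ$, put $\sigma_i(q)=1$ if $q_i=\qhi_i$, $\sigma_i(q)=-1$ if $q_i=\qlo_i$, and $\sigma_i(q)=0$ otherwise. Prosumer $i$ is \emph{pinned} at $q$ if $\sigma_i(q)\ne0$.
\end{definition}

\subsection{Market clearing with network constraints}

We keep the clearing rule of \cite{source}. Prosumer $i$ submits the intercept $b_i$ of the demand function $q_i=b_i-a\lambda_i$, where $a>0$. The platform minimizes $\sum_i\lambda_i^2$ subject to $q\in\cQ$. Equivalently,
\begin{equation}\label{eq:clear}
q(b)=\arg\min_{q\in\cQ}\|q-b\|^2,\qquad \lambda(b)=\frac{b-q(b)}{a}.
\end{equation}
For $q\in\cQ$, let
\begin{equation*}
N(q):=\{\mu\in\R^I:\mu^T(y-q)\le0\ \text{for all } y\in\cQ\}.
\end{equation*}
For \eqref{eq:dc}, this cone consists of the vectors of LMP form: a uniform energy price plus congestion prices on the binding lines. Under A1 we have, for $q\in\cQ$,
\begin{subequations}\label{eq:facts}
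\begin{gather}
q(b)=q\iff b-q\in N(q),\label{eq:proj}\\
\pm\one\in N(q),\qquad \sigma_i(q)e_i\in N(q),\label{eq:rays}\\
\mu^Tq\ge0\quad\text{for all }\mu\in N(q).\label{eq:rent}
\end{gather}
\end{subequations}

\subsection{The game and the design requirements}

In a general \emph{mechanism}, prosumer $i$ picks a message $m_i$ from a set $M_i$. The profile $m$ determines delivered quantities $x(m)\in\R^I$ and payments $u(m)$.

\begin{definition}(Equilibrium)
A profile $m$ is an \emph{equilibrium} if, for every $i$, the payoff $v_i(x_i(m))-u_i(m)$ is finite and cannot be increased by changing $m_i$.
\end{definition}

This is the GNE of \cite{source} after the substitution $p_i=D_i-x_i$. It involves no tie-breaking rule.

A mechanism is \emph{cost-blind} if $M_i$, $x$, and $u$ do not depend on the functions $J_j$. It is \emph{feasible} if $x(m)\in\cQ$ for every $m$. An equilibrium is \emph{individually rational} if all payoffs are nonnegative, so that nobody prefers to stay out. There is \emph{no deficit} at $m$ if $\sum_iu_i(m)\ge0$.

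\section{Regulation Based on Marginal Costs}
\label{sec:cost}

First suppose, as in \cite{source}, that the regulator observes marginal costs at the cleared dispatch. Fix $\theta\ge0$ and $\kappa\ge0$. Let $w_i$ be the point of the interval $\partial v_i(q_i(b))-\theta q_i(b)$ closest to $\lambda_i(b)$. Prosumer $i$ receives $x_i=q_i(b)$ and pays
\begin{equation}\label{eq:policy1}
u_i=\max\{\lambda_iq_i,\ w_iq_i\}+\kappa|\lambda_i-w_i|.
\end{equation}
If the interval is empty, the bid is inadmissible and $u_i=+\infty$. The policy of \cite{source} is the case of quadratic costs, $\theta=1/(a(I-1))$, and $\kappa=0$.

\subsection{An example with an inefficient equilibrium}

\textbf{Example 1}: Four prosumers form a path $1$--$2$--$3$--$4$ with line limits $2,1,2$. Take $a=1$, $\theta=1/3$, $\kappa=0$, $D_i=0$, and $J_i(p)=p^2+d_ip$. For $K>0$, set
\begin{gather*}
\bar q=(-2,1,-1,2),\qquad d=(0,2K,K,3K)+\tfrac73\bar q,\\
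b=\bar q+(0,K,2K,3K).
\end{gather*}

\emph{Mathematical Analysis:} At $\bar q$ every line is saturated toward bus $4$, so $N(\bar q)=\{\mu:\mu_1\le\mu_2\le\mu_3\le\mu_4\}$. Hence
\begin{equation*}
q(b)=\bar q,\quad \lambda=(0,K,2K,3K),\quad w=(0,2K,K,3K).
\end{equation*}
Inequality \eqref{eq:key} in Appendix~\ref{app:cost} shows that a bid with $\lambda_i=w_i$ is a best response here. Prosumers $1$ and $4$ make such bids. Prosumer $2$ would make one by raising $b_2$ by $K$, and prosumer $3$ by lowering $b_3$ by $K$. Neither change alters the dispatch or the deviator's payment. Thus $b$ is an equilibrium.

The gradient of $V(q)-\theta\|q\|^2/2$ at $\bar q$ is $w\notin N(\bar q)$, so $\bar q$ is not the dispatch identified in \cite[Theorem~1]{source}. Moreover, $(-2,3,-3,2)$ is feasible and improves $V$ by $2K-20/3$, which is unbounded in $K$.

\emph{Economic Intuition:} Energy flows the wrong way on the middle line, but both of its ends must revise their bids to reverse it. Each is indifferent to doing so alone.

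\subsection{A unique and optimal equilibrium}

Any positive $\kappa$ removes this indifference. The allowance $\theta$, which causes the welfare loss, can then be set to zero.

\begin{theorem}\label{thm:cost}
Suppose A1 and A2 hold, $\kappa>0$, and $0\le\theta\le1/(a(I-1))$. Under policy \eqref{eq:policy1} an equilibrium exists. At every equilibrium $u_i=\lambda_iq_i$ for all $i$, and $q$ solves
\begin{equation}\label{eq:pert}
\max_{q\in\cQ}\ V(q)-\frac{\theta}{2}\|q\|^2.
\end{equation}
In particular, for $\theta=0$ every equilibrium is socially optimal. For smooth costs the equilibrium is unique, and all these claims hold for every nonempty compact convex $\cQ\subset\cH$, without A1.
\end{theorem}

See Appendix~\ref{app:cost} for the proof. The largest $\theta$ gives the equilibrium of \cite{source}.

\section{Cost-Blind Energy Sharing Mechanism}
\label{sec:blind}

\subsection{Price regulation policy}

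We now remove all cost information. Every prosumer submits $b_i$ as before. Prosumer $1$ also submits a \emph{checksum} $s\in\R$, its estimate of the sum of the other bids. The checksum error is
\begin{equation*}
z:=\sum\nolimits_{j\ge2}b_j-s.
\end{equation*}
The policy has parameters $\kappa>0$ and $\delta\ge0$, and three parts.

1) \emph{Prices.} Shift all clearing prices by a common amount:
\begin{equation}\label{eq:mu}
\mu_i(b):=\lambda_i(b)-\lambda_1(b)+\frac{\sum_{j\ge2}b_j}{a(I-1)}.
\end{equation}
By \eqref{eq:facts}, $\mu(b)\in N(q(b))$. The regulated prices are
\begin{equation}\label{eq:price}
\lambda_1^r:=\mu_1(b),\qquad \lambda_i^r:=\mu_i(b-ze_i)\quad(i\ge2).
\end{equation}
No prosumer can influence its own price. For prosumer $1$ this follows from \eqref{eq:mu}. For $i\ge2$, the vector $b-ze_i$ replaces $b_i$ by the value that the checksum and the other bids imply.

2) \emph{Quantities.} The delivered quantities are $x_1:=q_1(b)$ and
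\begin{equation}\label{eq:deliver}
x_i:=q_i(b)+\max\{-\delta,\min\{z,\delta\}\}\quad(i\ge2).
\end{equation}
For $\delta=0$ the mechanism is feasible. For $\delta>0$, each $x_i$ is within $\delta$ of the feasible dispatch $q(b)$, and equals it when the checksum is correct.

3) \emph{Payments.} If $i$ is pinned at $q(b)$, with sign $\sigma_i$, its \emph{excess bid} is
\begin{equation*}
\chi_i(b):=\max\{t\ge0:\ q_i(b-t\sigma_ie_i)=q_i(b)\},
\end{equation*}
which is finite by Lemma~\ref{lem:resp}. Otherwise $\chi_i(b):=0$. Let $\cT=\cI$ if $\delta=0$, and $\cT=\{1\}$ if $\delta>0$. Prosumer $i$ pays
\begin{equation}\label{eq:policy2}
u_i:=\lambda_i^rx_i+\kappa\chi_i(b)\,1_{\{i\in\cT\}}+\phi\,1_{\{i=1\}},
\end{equation}
where
\begin{equation*}
\phi:=\kappa|z|+\Big|\sum\nolimits_j\lambda_j^rx_j-\mu(b)^Tq(b)\Big|.
\end{equation*}
The charge $\phi$ vanishes exactly when $z=0$.

\subsection{Existence, optimality, and uniqueness}

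Suppose two price vectors $\mu,\mu'$ agree at every prosumer that is not pinned at $q$. Let $\mu\wedge\mu'$ give each pinned prosumer the better of its two prices: the lower one if $q_i=\qhi_i$, and the higher one if $q_i=\qlo_i$. The other entries are unchanged. The following condition concerns the network only.

\textbf{A3}: For every $q\in\cQ$ and all $\mu,\mu'\in N(q)$ that agree at the prosumers not pinned at $q$, we have $\mu\wedge\mu'\in N(q)$.

\begin{theorem}\label{thm:main}
Suppose A1 and A2 hold, $\kappa>0$, and $\delta\ge0$. Under the cost-blind policy \eqref{eq:price}--\eqref{eq:policy2}:
\begin{enumerate}
\item An equilibrium exists. At every equilibrium $z=0$, and $x=q(b)$ is socially optimal.
\item For smooth costs the equilibrium dispatch is unique. The whole equilibrium $(b,s)$ is unique if $\delta>0$, or if A3 holds, or if at most one prosumer is pinned at the social optimum.
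\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:main}. Since $\delta>0$ is arbitrary, every network satisfying A1 admits a cost-blind market with a unique and exactly optimal equilibrium for all smooth costs. The tolerance is never used at equilibrium.

\subsection{Incentives and price structure}

\begin{proposition}\label{prop:ir}
Under A1 and A2, the policies of Theorems~\ref{thm:cost} and~\ref{thm:main} have no deficit at any profile, and all their equilibria are individually rational. At an equilibrium of Theorem~\ref{thm:main}, $u_i=\lambda_i^rq_i$ for all $i$, and $\lambda^r\in N(q)$. Moreover, $\lambda_i^r\in\partial J_i(p_i)$ unless $i$ is a pinned member of $\cT$.
\end{proposition}

This is also proved in Appendix~\ref{app:main}. The prices thus have LMP form, and they are exactly LMPs when nobody is pinned.

\section{Limits of Cost-Blind Mechanisms}
\label{sec:limits}

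\subsection{Networks that admit all four properties}

Condition A3 is necessary for every mechanism, and not only for ours.

\begin{theorem}\label{thm:char}
Under A1, the following are equivalent.
\begin{enumerate}
\item A3 holds.
\item The policy of Theorem~\ref{thm:main} with $\delta=0$ has exactly one equilibrium for all smooth costs.
\item Some feasible cost-blind mechanism has, for all quadratic costs with $c_i>0$, exactly one equilibrium, and this equilibrium is socially optimal.
\end{enumerate}
\end{theorem}

In 3), the message sets and the maps $x,u$ are arbitrary, and no participation or budget constraint is imposed.

\begin{corollary}\label{cor:radial}
In the DC model under A1, condition A3 fails on every radial network. It holds on a triangle with equal reactances and equal symmetric line limits.
\end{corollary}

On a radial network one of the four properties must therefore be given up, and each row of Table~\ref{tab:summary} after the first gives up only one. Our uniqueness statements also cannot be extended to private capacity limits.

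\begin{proposition}\label{prop:cap}
Under A1, no cost-blind mechanism, feasible or not, has exactly one equilibrium, which is socially optimal, for all quadratic costs with capacity limits satisfying A2.
\end{proposition}

These three results are proved in Appendix~\ref{app:char}.

\subsection{The extra number is necessary}

For $q$ in the relative interior of $\cQ$, $\ell\in\R$, and $c>0$, let $\mathcal E(q,\ell,c)$ be the market with the quadratic gains
\begin{equation*}
v_i(y)=\ell y+cq_i^2-c(y-q_i)^2.
\end{equation*}
Its social optimum is $q$, and the LMP is $\ell$ at every bus.

\begin{theorem}\label{thm:dim}
Suppose A1 holds. Consider a cost-blind mechanism in which each $M_i$ is an open subset of $\R^{n_i}$ and $x,u$ are locally Lipschitz. Then $\sum_in_i\ge I+1$ if either of the following holds.
\begin{enumerate}
\item[(a)] Every market $\mathcal E(q,\ell,1)$ has a socially optimal equilibrium that settles at the LMP, that is, with $u=\ell q$.
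\item[(b)] For every $(q,\ell)$, some compact subset of $\prod_iM_i$ contains, for each $c\in(0,1]$, a socially optimal and individually rational equilibrium of $\mathcal E(q,\ell,c)$ with no deficit.
\end{enumerate}
The bound is attained for every $\cQ$. If $\cQ$ is a polytope, it is attained by the policy of Theorem~\ref{thm:main}.
\end{theorem}

The proof, in Appendix~\ref{app:dim}, adapts the dimension argument of \cite{rr} to Lipschitz maps, which is the class that contains \eqref{eq:clear}. Case (b) uses a passage to linear preferences in the spirit of \cite{hurwicz-b}. Continuity alone would not suffice, since a space-filling curve can encode $(b_1,s)$ in one number.

\section{Cost-Blind Regulation with Scalar Bids}
\label{sec:scalar}

Both limits disappear if an arbitrarily small welfare loss is accepted. On $[\qlo_i,\qhi_i]$ define
\begin{equation*}
\psi_i(y):=\tfrac h2\big(h-\sqrt{h^2-y^2}\big),\quad
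h=\begin{cases}\qhi_i,&y\ge0,\\-\qlo_i,&y<0.\end{cases}
\end{equation*}
This function is convex and continuous, and $0\le\psi_i(y)\le y^2/2$. It is differentiable inside the interval and has infinite slope at both ends. For $\epsilon>0$ and $\eta\ge0$, let $x=q(b)$ and
\begin{equation}\label{eq:policy3}
u_i=\xi_iq_i+\epsilon\eta\,\psi_i(q_i),\qquad \xi_i:=-\epsilon\sum\nolimits_{j\ne i}b_j.
\end{equation}
The price $\xi_i$ is set by the other prosumers, and the surcharge keeps prosumer $i$ from being pinned. A bid here no longer measures willingness to pay: $-\epsilon b_i$ is prosumer $i$'s contribution to the prices of the others.

\begin{theorem}\label{thm:scalar}
Suppose A1 and A2 hold. Policy \eqref{eq:policy3} is cost-blind and feasible, and has no deficit at any profile. An equilibrium exists. Every equilibrium is individually rational, and its dispatch $\bar q$ is the unique solution of
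\begin{equation}\label{eq:pert2}
\max_{q\in\cQ}\ V(q)-\frac\epsilon2\|q\|^2-\epsilon\eta\sum\nolimits_i\psi_i(q_i).
\end{equation}
For every social optimum $\tilde q$,
\begin{equation}\label{eq:loss}
0\le V(\tilde q)-V(\bar q)\le\tfrac12\epsilon(1+\eta)\|\tilde q\|^2.
\end{equation}
If $\eta>0$ and the costs are smooth, the equilibrium is unique.
\end{theorem}

Appendix~\ref{app:scalar} contains the proof. As $\cQ$ is bounded, the loss tends to zero with $\epsilon$, uniformly over all costs. With $\eta=0$ and $\epsilon=1/(a(I-1))$, every equilibrium has exactly the dispatch of \cite[Theorem~1]{source}. That dispatch can therefore be obtained with no cost information and no tie-breaking.

\section{Possible Extensions}

1) \textbf{Exact budget balance.} In Theorem~\ref{thm:main} the platform keeps the congestion rent $R(b)=\mu(b)^Tq(b)\ge0$. It can instead return $R(b-ze_i)/(I-1)$ to each prosumer $i\ge2$. This amount does not depend on $b_i$, so the equilibria are unchanged. Their payments then sum to zero, although a deficit may occur away from equilibrium.

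2) \textbf{Questions not covered.} Our proofs construct each equilibrium from a primal--dual solution of a convex program. We do not show that strategic learning converges to it. We also do not treat mixed strategies, coalitions, or nonconvex power flow constraints.

\section{Case Study}

Take the two-prosumer data of \cite{source}: $a=10$, $(c_1,d_1,D_1)=(0.003,0.42,100)$, and $(c_2,d_2,D_2)=(0.006,0.72,200)$, with line limit $F$. If prosumer $1$ sells $y$~kW, then $V=2.1y-0.009y^2$.

For $F=120$, the equilibrium of \cite{source} has $y\approx9.6$ and gains about \$19.4. Theorem~\ref{thm:cost} with $\theta=0$ and Theorem~\ref{thm:main} give the optimum $y\approx116.7$, which gains \$122.5.

For $F=5$, both prosumers are pinned at the optimum $y=5$, with marginal costs $1.05$ and $3.06$~\$/kW. These are the prices in Theorem~\ref{thm:cost} with $\theta=0$. By Lemma~\ref{lem:eq}, the equilibrium prices in Theorem~\ref{thm:main} with $\delta=0$ are all the uniform prices in $[1.05,3.06]$, which illustrates Corollary~\ref{cor:radial}. For any $\delta>0$ the only equilibrium is $(b_1,b_2,s)=(20.6,30.6,30.6)$, with uniform price $3.06$.

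\section{Conclusion}

A sharing platform does not need to know costs in order to remove the welfare loss caused by market power. One checksum makes every equilibrium optimal on any convex network satisfying A1, with voluntary participation and no subsidy. For smooth costs, uniqueness can be added exactly when the network satisfies A3. On other networks it is restored by an arbitrarily small tolerance, either in feasibility away from equilibrium or in welfare.

\appendices

\section{Three Lemmas}
\label{app:lemmas}

Part (i) of the first lemma is proved for polyhedral $\cQ$ in \cite[Appendix~D]{source}.

\begin{lemma}\label{lem:resp}
Let $\cQ\subset\cH$ be nonempty, compact, and convex. Let $b'=b+te_i$ with $t>0$, and $\Delta=q_i(b')-q_i(b)$.
\begin{enumerate}
\item[(i)] $\Delta\ge0$ and $\lambda_i(b')-\lambda_i(b)\ge\frac{t}{aI}\ge\frac{\Delta}{a(I-1)}$.
\item[(ii)] If $\Delta=0$, then $q(b')=q(b)$.
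\item[(iii)] With the other bids fixed, $q_i(b)$ tends to $\qhi_i$ as $b_i\to+\infty$, and to $\qlo_i$ as $b_i\to-\infty$.
\item[(iv)] Under A1, a concave $f$ with $f(0)=0$ has the same supremum over the values of $q_i(b)$ attainable by changing $b_i$ as over $[\qlo_i,\qhi_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=q(b')-q(b)$. Adding the inequalities \eqref{eq:proj} for $b$ and $b'$ gives $\|r\|^2\le t\Delta$. This proves $\Delta\ge0$ and (ii). Since $\sum_jr_j=0$, the Cauchy--Schwarz inequality gives $\|r\|^2\ge I\Delta^2/(I-1)$. Hence $\Delta\le t(I-1)/I$, and (i) follows from $a(\lambda_i(b')-\lambda_i(b))=t-\Delta$.

For (iii), take $y\in\cQ$ with $y_i=\qhi_i$. As $\cQ$ is bounded, $(b-q(b))^T(y-q(b))\le0$ shows that $b_i(\qhi_i-q_i(b))$ is bounded above. This gives the first limit, and the second is symmetric.

The projection $q(\cdot)$ is $1$-Lipschitz, so by (iii) every point of $(\qlo_i,\qhi_i)$ is attainable. For $y\in[\qlo_i,\qhi_i]$ and $0<\tau<1$, the point $\tau y$ lies in this open interval and $f(\tau y)\ge\tau f(y)$. Letting $\tau\to1$ proves (iv).
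\end{proof}

\begin{lemma}\label{lem:kkt}
Suppose A1 holds. Let $f_i:\R\to\R\cup\{-\infty\}$ be concave and upper semicontinuous with $f_i(0)=0$. Suppose one of them is finite at a positive point and one at a negative point. Then $f(q)=\sum_if_i(q_i)$ attains its maximum on $\cQ$. A point $q\in\cQ$ is a maximizer if and only if some $\mu\in N(q)$ has $\mu_i\in\partial f_i(q_i)$ for all $i$. If all $f_i$ are finite, $\cQ$ need only be nonempty, compact, and convex.
\end{lemma}

\begin{proof}
The maximum is attained by compactness. The convex set $\cQ-\dom f$ contains a neighborhood of $0$ in $\cH$ and points strictly on both sides of $\cH$. So $0$ is in its interior, and the relative interiors of $\cQ$ and $\dom f$ meet \cite[Cor.~6.6.2]{rock}. They obviously meet if $f$ is finite. When the relative interiors of the domains of two proper convex functions meet, the subdifferential of their sum is the sum of their subdifferentials \cite[Thm.~23.8]{rock}. Apply this to $-f$ and the indicator function of $\cQ$.
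\end{proof}

\begin{lemma}\label{lem:select}
Suppose A1 holds, $q\in\cQ$, and $\cC\subset N(q)$ is nonempty and closed. Then there is $\mu\in\cC$ such that no $\mu'\in\cC$ differing from $\mu$ in a single entry $i$ has $\mu_i'q_i<\mu_iq_i$.
\end{lemma}

\begin{proof}
Fix $\mu^0\in\cC$. Let $\cC_0$ consist of the $\mu\in\cC$ with $\mu_iq_i\le\mu_i^0q_i$ for all $i$ and with $\mu_i=\mu^0_i$ whenever $q_i=0$. By \eqref{eq:rent}, each $\mu_iq_i$ is also bounded below on $\cC_0$, so $\cC_0$ is compact. Let $\mu$ minimize $\mu^Tq$ on $\cC_0$. A vector $\mu'$ as in the statement would lie in $\cC_0$ and have a smaller value.
\end{proof}

\section{Proof of Theorem \ref{thm:cost}}
\label{app:cost}

Put $f_i(y)=v_i(y)-\theta y^2/2$. Call the bid of prosumer $i$ \emph{consistent} if $\lambda_i\in\partial f_i(q_i)$, that is, if $\lambda_i=w_i$. In Parts 1--3 we fix $i$ and the other bids, and drop the index $i$ from $f,v,b,q,\lambda,w$.

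\emph{Part 1: Consistent bids exist.} Let
\begin{equation*}
T(r)=\arg\max_y\{f(y)-(y-r)^2/2\}.
\end{equation*}
This proximal map is continuous and nondecreasing. It tends to $\inf\dom f$ as $r\to-\infty$, and to $\sup\dom f$ as $r\to+\infty$. A bid is consistent exactly when $g(b):=q-T(q-\lambda)$ is zero. The function $g$ is continuous, and Lemma~\ref{lem:resp} gives
\begin{align*}
\lim_{b\to+\infty}g(b)&=\qhi_i-\inf\dom f>0,\\
\lim_{b\to-\infty}g(b)&=\qlo_i-\sup\dom f<0.
\end{align*}
For smooth costs these limits are infinite and A1 is not needed. So the consistent bids form a nonempty closed set.

\emph{Part 2: All consistent bids give the same quantity.} Otherwise the higher of two such bids gives a larger quantity and, by Lemma~\ref{lem:resp}(i), a strictly larger price. This contradicts the monotonicity of $\partial f$. For smooth costs the price is then determined too, so the consistent bid is unique.

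\emph{Part 3: Other bids are worse.} Let $b$ be an admissible bid that is not consistent. Let $b^*$ be a nearest consistent bid, with outcome $(q^*,\lambda^*)$, and put $\Delta=|q-q^*|$. Suppose $b>b^*$. Lemma~\ref{lem:resp}(i) and the bound on $\theta$ give $q\ge q^*$, $\lambda>\lambda^*$, and $\lambda\ge\lambda^*+\theta\Delta$.

We claim that $w\le\lambda^*-\theta\Delta$. If $q>q^*$, this is the monotonicity of $\partial v$, because $w+\theta q\in\partial v(q)$ and $\lambda^*+\theta q^*\in\partial v(q^*)$. If $q=q^*$, the interval $\partial f(q)$ contains $\lambda^*$ but not $\lambda$, so $w\in[\lambda^*,\lambda)$. Some bid in $[b^*,b)$ then has quantity $q$ and price $w$, and is consistent. The choice of $b^*$ forces $w=\lambda^*$.

The case $b<b^*$ is symmetric. In both cases the interval with endpoints $w$ and $\lambda$ contains $\lambda^*\pm\theta\Delta$, so
\begin{equation*}
\max\{\lambda q,wq\}\ge\lambda^*q+\theta\Delta|q|.
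\end{equation*}
By concavity and $q^*(q-q^*)\le q(q-q^*)$,
\begin{align*}
v(q)-v(q^*)&\le(\lambda^*+\theta q^*)(q-q^*)\\
&\le\lambda^*(q-q^*)+\theta\Delta|q|.
\end{align*}
Subtracting the two bounds yields
\begin{equation}\label{eq:key}
v(q)-\max\{\lambda q,wq\}\le v(q^*)-\lambda^*q^*.
\end{equation}
Since $\kappa|\lambda-w|>0$, the bid $b$ is strictly worse than $b^*$.

\emph{Part 4: Equilibria.} By Part 3, all bids are consistent at an equilibrium. So $u_i=\lambda_iq_i$, and $q$ solves \eqref{eq:pert} by Lemma~\ref{lem:kkt}, because $\lambda\in N(q)$.

For existence, let $q$ solve \eqref{eq:pert}. The set
\begin{equation*}
\cC=\{\lambda\in N(q):\lambda_i\in\partial f_i(q_i)\ \text{for all } i\}
\end{equation*}
is closed, and nonempty by Lemma~\ref{lem:kkt}. Choose $\lambda\in\cC$ by Lemma~\ref{lem:select}, and put $b=q+a\lambda$. If prosumer $i$ had a profitable deviation, then by Part 3 it would have a consistent one. By Part 2 and Lemma~\ref{lem:resp}(ii), that deviation leaves $q$ unchanged. It therefore changes only the $i$th price, keeps the price vector in $\cC$, and lowers $\lambda_iq_i$. This contradicts the choice of $\lambda$.

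For smooth costs $q$ is unique and $\cC$ is a single point. Then Lemma~\ref{lem:select} is not needed, and $b=q+a\lambda$ is the only equilibrium. \hfill$\square$

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:ir}}
\label{app:main}

The map $b\mapsto(q(b),\mu(b))$ is a bijection from $\R^I$ onto the set of pairs $(q,\mu)$ with $q\in\cQ$ and $\mu\in N(q)$. Indeed, by \eqref{eq:facts} and \eqref{eq:mu}, the preimages of such a pair are the vectors $b=q+a\mu+t\one$ with $\sum_{j\ge2}b_j=a(I-1)\mu_1$, and this equation determines $t$.

For $q\in\cQ$, write $\sigma_i=\sigma_i(q)$ and $\cP=\{i\in\cT:\sigma_i\ne0\}$.

\begin{lemma}\label{lem:eq}
A profile $(b,s)$ is an equilibrium if and only if $z=0$ and the pair $(q,\mu)=(q(b),\mu(b))$ satisfies:
\begin{enumerate}
\item[(a)] $\mu_i\in\partial v_i(q_i)$ for $i\notin\cP$;
\item[(b)] $q_i$ maximizes $v_i(y)-\mu_iy$ on $[\qlo_i,\qhi_i]$ for $i\in\cP$;
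\item[(c)] $\mu-t\sigma_ie_i\notin N(q)$ for all $i\in\cP$ and $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The checksum affects prosumer $1$'s payoff only through $\phi$, so $z=0$ at every equilibrium. Assume now that $z=0$. Then $x=q$ and $\lambda^r=\mu$, and prosumer $i$ keeps the price $\mu_i$ under any deviation.

Let $i\in\cT$, so that $x_i=q_i(\cdot)$ at all profiles. Every attainable quantity can be attained with no charge. For this, prosumer $i$ removes its excess bid, and prosumer $1$ also keeps the checksum correct. By Lemma~\ref{lem:resp}(iv), $i$ is therefore at a best response exactly when $\chi_i(b)=0$ and $q_i$ maximizes $v_i(y)-\mu_iy$ on $[\qlo_i,\qhi_i]$.

If $i$ is not pinned, then $\chi_i(b)=0$ and $q_i$ is an interior point. By concavity the condition is then (a). If $i$ is pinned, Lemma~\ref{lem:resp}(ii) and \eqref{eq:facts} show that
\begin{align*}
q_i(b-t\sigma_ie_i)=q_i&\iff b-t\sigma_ie_i-q\in N(q)\\
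&\iff\mu-(t/a)\sigma_ie_i\in N(q).
\end{align*}
So the condition is (b) and (c).

Let $i\notin\cT$, so that $\delta>0$ and $i\ge2$. Changing $b_i$ by $t$ gives the quantity $q_i(b+te_i)+\max\{-\delta,\min\{t,\delta\}\}$, with no charge. This is continuous in $t$, above $q_i$ for $t>0$, and below $q_i$ for $t<0$. The attainable quantities thus include a neighborhood of $q_i$. By concavity, $i$ is at a best response with finite payoff exactly when (a) holds.
\end{proof}

\emph{Part 1: Optimality.} At an equilibrium, (a) and (b) give, for all $y\in\cQ$ and all $i$,
\begin{equation}\label{eq:taker}
v_i(y_i)-\mu_iy_i\le v_i(q_i)-\mu_iq_i.
\end{equation}
Summing, $V(y)\le V(q)+\mu^T(y-q)\le V(q)$.

\emph{Part 2: Existence.} Let $q$ be socially optimal. Lemma~\ref{lem:kkt} gives $\mu^0\in N(q)$ with $\mu^0_i\in\partial v_i(q_i)$ for all $i$. Let $\cC$ be the set of $\mu\in N(q)$ such that $\mu_i=\mu_i^0$ for $i\notin\cP$ and $\sigma_i\mu_i\le\sigma_i\mu_i^0$ for $i\in\cP$. It is closed and contains $\mu^0$.

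Every $\mu\in\cC$ satisfies (a). It also satisfies (b), because $(\mu_i^0-\mu_i)(y-q_i)\le0$ for $i\in\cP$ and $y\in[\qlo_i,\qhi_i]$. Since $\sigma_iq_i>0$ on $\cP$, the vector supplied by Lemma~\ref{lem:select} satisfies (c). The corresponding $b$, with the correct checksum, is an equilibrium.

\emph{Part 3: Uniqueness.} For smooth costs the social optimum $q$ is unique. Let $\mu,\mu'$ be the prices at two equilibria. By (a) they agree outside $\cP$. Put $\nu=\mu\wedge\mu'$.

If A3 holds, then $\nu\in N(q)$. In the other two cases of the theorem $|\cP|\le1$, so $\nu$ equals $\mu$ or $\mu'$ and again lies in $N(q)$. Write $\mu=\nu+\sum_{j\in\cP}t_j\sigma_je_j$ with all $t_j\ge0$. If some $t_i>0$, then $\mu-t_i\sigma_ie_i\in N(q)$ by \eqref{eq:rays}, contrary to (c). Hence $\mu=\nu$, and likewise $\mu'=\nu$. The pair $(q,\mu)$ determines $b$, and $z=0$ determines $s$. \hfill$\square$

\emph{Proof of Proposition~\ref{prop:ir}.} Under \eqref{eq:policy1}, $\sum_iu_i\ge\lambda^Tq\ge0$ by \eqref{eq:rent}. At an equilibrium $\lambda_i+\theta q_i\in\partial v_i(q_i)$ and $v_i(0)=0$, so $v_i(q_i)-\lambda_iq_i\ge\theta q_i^2\ge0$.

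Under \eqref{eq:policy2}, the second term of $\phi$ ensures $\sum_iu_i\ge\mu(b)^Tq(b)\ge0$. At an equilibrium all charges vanish, and \eqref{eq:taker} with $y=0$ gives individual rationality. The claims about prices follow from Lemma~\ref{lem:eq}. \hfill$\square$

\section{Proofs of Theorem \ref{thm:char}, Corollary \ref{cor:radial}, and Proposition \ref{prop:cap}}
\label{app:char}

\emph{Proof of Theorem~\ref{thm:char}.} Theorem~\ref{thm:main} shows that 1) implies 2) and that 2) implies 3). Assume 3), and let $q,\mu,\mu'$ be as in A3. For $\nu\in\R^I$, consider the market with gains
\begin{equation}\label{eq:types}
v_i^\nu(y)=\nu_iy+q_i^2-(y-q_i)^2.
\end{equation}
These come from quadratic costs with $c_i=1$. The gradient of the total gain at $q$ is $\nu$. So $q$ is the unique social optimum if $\nu\in N(q)$, and it is not optimal otherwise. Let $m$ and $m'$ be the equilibria for $\mu$ and $\mu'$. Then $x(m)=x(m')=q$.

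Let $\mu^+=\mu+\mu'-\mu\wedge\mu'$. It agrees with $\mu$ at the prosumers that are not pinned, and $\sigma_i(\mu_i^+-\mu_i)\ge0$ at the others. Feasibility then gives
\begin{equation}\label{eq:maskin}
(\mu_i^+-\mu_i)(y-q_i)\le0
\end{equation}
for every quantity $y$ that the mechanism can deliver to $i$. Passing from $\mu$ to $\mu^+$ changes the benefit of a deviation from $m$ by the left side of \eqref{eq:maskin}. So $m$ is an equilibrium for $\mu^+$. The same holds for $m'$, and uniqueness gives $m=m'$.

Thus $m_i$ is a best response to $m_{-i}$ under both $v_i^\mu$ and $v_i^{\mu'}$. Each entry of $\mu\wedge\mu'$ is $\mu_i$ or $\mu_i'$, so $m$ is an equilibrium for $\mu\wedge\mu'$. Its dispatch $q$ must be optimal in that market, which means $\mu\wedge\mu'\in N(q)$. \hfill$\square$

\emph{Proof of Corollary~\ref{cor:radial}.} On a tree the line flows vary independently within their limits, and $q_i$ is the net inflow at bus $i$. Color the buses black and white so that every line joins different colors. Saturate each line from its black end to its white end. At the resulting $q$, white prosumers have $q_i=\qhi_i$ and black prosumers have $q_i=\qlo_i$. Both $\mathbf 0$ and $\one$ lie in $N(q)$. However, $\mathbf 0\wedge\one$ is the indicator vector of the black buses, and its inner product with $q$ is negative. By \eqref{eq:rent} it is not in $N(q)$.

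For the triangle with line limit $F$,
\begin{equation*}
\cQ=\{q\in\cH:|q_i-q_j|\le3F\ \text{for all } i,j\}.
\end{equation*}
Since $3q_1=(q_1-q_2)+(q_1-q_3)$, the range of $q_1$ is $[-2F,2F]$, and its ends are reached only at $\pm(2F,-F,-F)$. By symmetry at most one prosumer is pinned at any point. Then $\mu\wedge\mu'$ is $\mu$ or $\mu'$, and A3 holds. \hfill$\square$

\emph{Proof of Proposition~\ref{prop:cap}.} Suppose such a mechanism exists. Choose $q\in\cQ$ with all $q_i\ne0$, and use the gains \eqref{eq:types} with capacity limits that confine $y$ to the interval between $0$ and $q_i$. For $\mu=\mathbf 0$ and $\mu'=\one$ the unique optimum is $q$.

Define $\wedge$ and $\mu^+$ as above, with $\sigma_i$ replaced by the sign of $q_i$. Inequality \eqref{eq:maskin} and its analogue for $\mu'$ hold for every $y$ with finite gain, so the proof of Theorem~\ref{thm:char} applies. It shows that $q$ is optimal for the vector $\nu$ that is $0$ for buyers and $1$ for sellers. But the derivative of the total gain along $tq$ at $t=1$ is $\nu^Tq<0$. So $tq$ is better for $t$ slightly below $1$, a contradiction. \hfill$\square$

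\section{Proof of Theorem \ref{thm:dim}}
\label{app:dim}

\emph{Part 1: (b) implies (a).} Fix $(q,\ell)$. Take the equilibria in (b) along a sequence $c\to0$ on which they converge to a profile $m$. Then $x(m)=q$. Individual rationality gives $u_i(m)\le\ell q_i$ in the limit, and the absence of a deficit gives $\sum_iu_i(m)\ge0=\sum_i\ell q_i$. Hence $u(m)=\ell q$. By continuity, $m$ is an equilibrium for the linear gains $\ell y$. It remains one when $q_i^2-(y-q_i)^2$ is added, because this term is largest at $y=q_i$.

\emph{Part 2: The bound under (a).} Let $n=\sum_in_i$, and let $O\subset\R^n$ be the open set of profiles with all $x_i(m)\ne0$. On $O$ define the locally Lipschitz maps
\begin{equation*}
\Lambda=u_1/x_1,\qquad\Phi=(x_1,\dots,x_{I-1},\Lambda).
\end{equation*}
Let $E$ be the set of $m\in O$ such that $u(m)=\Lambda(m)x(m)$ and $m$ is an equilibrium for the gains $\Lambda(m)y+x_i(m)^2-(y-x_i(m))^2$. This set is closed in $O$. By (a), $\Phi(E)$ contains a nonempty open subset of $\R^I$. A locally Lipschitz image of a subset of $\R^n$ is null in $\R^I$ when $n<I$, so $n\ge I$.

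Suppose $n=I$. We use three standard facts about locally Lipschitz maps \cite[Ch.~3]{eg}. They are differentiable almost everywhere. The gradient of such a function vanishes almost everywhere on its zero set. Finally, the measure of $\Phi(E)$ is at most $\int_E|\det D\Phi|$.

At almost every $m\in E$ we therefore have $\nabla(u_i-\Lambda x_i)=0$ for all $i$. At these points the first-order condition for prosumer $i$ is $\nabla_{m_i}u_i=\Lambda\nabla_{m_i}x_i$. Together they give $x_i\nabla_{m_i}\Lambda=0$ for every $i$, and so $\nabla\Lambda=0$. Thus $\det D\Phi=0$ almost everywhere on $E$, and $\Phi(E)$ is null. This contradiction proves $n\ge I+1$.

\emph{Part 3: Attainment.} In $\mathcal E(q,\ell,c)$ nobody is pinned. By Lemma~\ref{lem:eq}, the pair $(q,\ell\one)$ defines an equilibrium of policy \eqref{eq:policy2} that does not depend on $c$. So (a) and (b) hold. The same is true if the charges $\chi_i$ are omitted, which only removes condition (c) from Lemma~\ref{lem:eq}. The resulting policy is locally Lipschitz for every $\cQ$.

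It remains to show that $\chi_i$ is locally Lipschitz when $\cQ$ is a polytope. Consider the bids whose projection lies in the relative interior of a given face. They form a convex set, on which $q(b)$ is the orthogonal projection onto the affine hull of that face. Hence $q_i$ is piecewise affine in $b_i$, with slopes in a finite set that does not depend on $b_{-i}$. The slope is zero only if the $i$th coordinate is constant on the face, in which case $q_i$ is the $i$th coordinate of a vertex. So there are $\gamma,r>0$ such that the slope is at least $\gamma$ whenever $\qhi_i-r<q_i<\qhi_i$.

By Lemma~\ref{lem:resp}(iii), the least bid $\beta^+(b_{-i})$ with $q_i=\qhi_i$ is therefore finite. If $\rho=\|b'_{-i}-b_{-i}\|<r$, then $q_i(\beta^+(b_{-i}),b'_{-i})\ge\qhi_i-\rho$, and so $\beta^+(b'_{-i})\le\beta^+(b_{-i})+\rho/\gamma$. Thus $\beta^+$ is locally Lipschitz. The same holds for the greatest bid $\beta^-(b_{-i})$ with $q_i=\qlo_i$, and hence for $\chi_i=\max\{b_i-\beta^+,\ \beta^--b_i,\ 0\}$. \hfill$\square$

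\section{Proof of Theorem \ref{thm:scalar}}
\label{app:scalar}

We have $\xi=\epsilon(b-(\one^Tb)\one)$. This linear map has eigenvalues $\epsilon$ and $-\epsilon(I-1)$, so it is a bijection of $\R^I$. By \eqref{eq:facts}, for $q\in\cQ$,
\begin{equation}\label{eq:xi}
q(b)=q\iff\xi-\epsilon q\in N(q).
\end{equation}
Then \eqref{eq:rent} gives $\sum_iu_i\ge\xi^Tq\ge\epsilon\|q\|^2\ge0$ at every profile.

Let $f_i=v_i-\epsilon\eta\psi_i$ on $[\qlo_i,\qhi_i]$, and $f_i=-\infty$ elsewhere. Prosumer $i$ receives the payoff $f_i(q_i)-\xi_iq_i$ and cannot change $\xi_i$. By Lemma~\ref{lem:resp}(iv), its bid is a best response exactly when $\xi_i\in\partial f_i(q_i)$. The payoff is then at least $f_i(0)=0$.

With \eqref{eq:xi}, the equilibria thus correspond one-to-one to the pairs $(q,\xi)$ such that $q\in\cQ$, $\xi-\epsilon q\in N(q)$, and $\xi_i\in\partial f_i(q_i)$ for all $i$. Apply Lemma~\ref{lem:kkt} to the functions $f_i(y)-\epsilon y^2/2$. It shows that such a $\xi$ exists exactly when $q$ solves \eqref{eq:pert2}. That problem has a unique solution $\bar q$ by strict concavity. Comparing its objective at $\bar q$ and $\tilde q$, and using $0\le\psi_i(y)\le y^2/2$, gives \eqref{eq:loss}.

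Finally, let $\eta>0$ and let the costs be smooth. Then $f_i$ has infinite slope at both ends of $[\qlo_i,\qhi_i]$, so $\partial f_i$ is empty there. Hence $\bar q_i$ is an interior point and $\xi_i=f_i'(\bar q_i)$. This determines $\xi$, and therefore $b$. \hfill$\square$

\end{document}
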